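\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sqtab}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}

\title[A short proof of the compact formula]{A short proof of the compact formula \\ for modified Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Corteel, Haglund, Mandelshtam, Mason, and Williams that expresses a modified Macdonald polynomial as a sum over sorted tableaux. We sort the Haglund--Haiman--Loehr sum one row at a time, using a two-term identity and MacMahon's formula for inversions of words. No flip operators or reduced expressions are needed.
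\end{abstract}

\maketitle

\section{Introduction}

The \emph{modified Macdonald polynomials} $\widetilde{H}_{\lambda}(X;q,t)$ are symmetric functions in $X=\{x_1,x_2,\dots\}$ which arise from Macdonald's polynomials $P_\lambda(X;q,t)$ \cite{Mac} by rescaling and plethystic substitution. Haglund, Haiman, and Loehr \cite{HHL} showed that they are generating functions for arbitrary fillings of a Young diagram, counted by two statistics $\inv$ and $\maj$.

When the diagram has columns of equal height, this sum can be compressed. The first main result of Corteel, Haglund, Mandelshtam, Mason, and Williams \cite[Theorem 3.4]{CHMMW19} says that it is enough to sum over \emph{sorted tableaux}, provided that each is counted with a product of $t$-multinomial coefficients. The proof appears in \cite[Section 3]{CHMMW22}. It uses the \emph{inversion flip operators} of Loehr and Niese \cite{LN}, which exchange two adjacent entries and then propagate corrections up the two columns. A case analysis determines the effect of a flip on $\inv$ and $\maj$. The flips do not satisfy the braid relations, so canonical sequences of them are selected by means of positive distinguished subexpressions \cite{MR}. These sequences produce a family of fillings from each sorted tableau, and one shows that the families have the right weights and partition the set of all fillings. Mandelshtam \cite[Theorem 4.12]{Man} obtained an analogue for the queue inversion statistic by the same strategy, and flip operators also underlie the further compact formulas of Jin and Lin \cite{JL}.

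In this paper we prove the sorted tableaux formula, for every partition, without constructing these families. Before sorting a row, we sum over all the rows above it. That sum is unchanged when two entries of the row in columns of equal height are exchanged, and the reason comes down to the equality $Q+t=t+Q$ for a suitable Laurent monomial $Q$. The row can therefore be sorted as an ordinary word, and MacMahon's formula gives the multiplicity. As in \cite{CHMMW22}, our starting point is the Haglund--Haiman--Loehr formula. The results of \cite{CHMMW19} on integral forms and quasisymmetric functions are independent of this theorem, and we do not discuss them.

Some of our ingredients have close precedents. Working row by row, within blocks of columns that agree so far, comes from \cite{CHMMW22}. The symmetry in Lemma~\ref{lem:sym} is the enumerative content of the Loehr--Niese flip; related symmetries include the column exchange rule of Kim, Lee, and Oh \cite{KLO} and the basement symmetry for nonattacking fillings in \cite{DM}. Identity \eqref{eq:chi} is the link between the two descriptions of $\inv$ in \cite{HHL}, and Jin and Lin \cite{JL} also use it to control triples that involve a distant column. What we add is a direct derivation of the symmetry from a two-term identity, and the observation that this symmetry makes the operators, the reduced expressions, and the families unnecessary.

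Section~\ref{sec:def} fixes notation. Section~\ref{sec:main} states the formula and then proves it.

\section{Definitions}\label{sec:def}

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$, drawn in French notation with $\lambda_r$ cells in row $r$. We write $(u,r)$ for the cell in column $u$ and row $r$, and $h_u=\lambda'_u$ for the \emph{height} of column $u$. Each monomial involves finitely many variables, so we may take $X=\{x_1,\dots,x_N\}$ with $N$ arbitrary. A \emph{filling} is a map $\sigma$ from the cells of $\lambda$ to $[N]=\{1,\dots,N\}$, and $x^\sigma=\prod_{s\in\lambda}x_{\sigma(s)}$. We add a \emph{basement} by setting $\sigma(u,0)=\infty$ for $1\le u\le\lambda_1$.

A cell $(u,r)$ of $\lambda$ is a \emph{descent} if $\sigma(u,r)>\sigma(u,r-1)$, and $\maj(\sigma)$ is the sum of $h_u-r+1$ over all descents $(u,r)$. For $u<v\le\lambda_r$, the cells with entries $a=\sigma(v,r)$, $b=\sigma(u,r)$, and $c=\sigma(u,r-1)$ form an \emph{inversion triple} if
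\[
a<b\le c\quad\text{or}\quad c<a<b\quad\text{or}\quad b\le c<a.
\]
Let $\inv(\sigma)$ be the number of inversion triples, including those with $r=1$, and put
\[
\wt(\sigma)=x^\sigma\, t^{\inv(\sigma)}q^{\maj(\sigma)}.
\]

For $c\in[N]$, let $<_c$ be the total order
\[
c+1<_c\cdots<_c N<_c 1<_c\cdots<_c c
\]
on $[N]$, and let $<_\infty$ be the usual order. The condition for an inversion triple says exactly that $a<_c b$. Writing $\chi$ for the indicator of a statement, we have
\begin{equation}\label{eq:chi}
\chi(a<_c b)=\chi(b>a)+\chi(a>c)-\chi(b>c).
\end{equation}
Indeed, if $b\le c$, then at most one of $b>a$ and $a>c$ holds, and $a<_c b$ means that one does. If $b>c$, then at least one holds, and $a<_c b$ means that both do.

Finally, let $[n]_t!=\prod_{k=1}^n(1+t+\dots+t^{k-1})$. An \emph{inversion} of a word in a totally ordered alphabet is a pair of positions in which the left letter is strictly larger than the right one. MacMahon's formula \cite[Proposition 1.7.1]{Sta} states that if a word has length $n$ and letter multiplicities $n_1,\dots,n_j$, then
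\begin{equation}\label{eq:MacMahon}
\sum_{\bb}t^{\#\{\text{inversions of }\bb\}}=\frac{[n]_t!}{[n_1]_t!\cdots[n_j]_t!},
\end{equation}
where $\bb$ runs over the distinct rearrangements of the word.

\section{The compact formula for modified Macdonald polynomials}\label{sec:main}

We use the Haglund--Haiman--Loehr formula in the following form, which is \cite[Theorem 2.2]{HHL} combined with the standard duality $\widetilde H_{\lambda'}(X;q,t)=\widetilde H_\lambda(X;t,q)$ (see \cite[Chapter 2]{Hag}).

\begin{theorem}[\cite{HHL}]\label{thm:HHL}
We have $\widetilde H_{\lambda'}(X;q,t)=\sum_\sigma\wt(\sigma)$, summed over all fillings $\sigma$ of $\lambda$.
\end{theorem}

The next two definitions restate those of \cite{CHMMW19} in our notation.

\begin{definition}\label{def:order}
Let $A=(a_0,a_1,\dots,a_j)$ and $A'=(a'_0,a'_1,\dots,a'_j)$ be distinct columns, read upward from $a_0=a'_0=\infty$, and let $k$ be the least index with $a_k\ne a'_k$. We write $A\lhd A'$ if $a_k<_{a_{k-1}}a'_k$. Equivalently, $a'_k$, $a_k$, $a_{k-1}$ do not form an inversion triple when $A$ is placed to the left of $A'$.
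\end{definition}

This is a total order: it becomes the lexicographic order when each $a_k$ is replaced by its rank with respect to $<_{a_{k-1}}$.

\begin{definition}\label{def:sorted}
A filling $\sigma$ is \emph{sorted} if, whenever $u<v$ and $h_u=h_v$, its $u$th column equals its $v$th column or precedes it in the order $\lhd$. Let $\ST(\lambda)$ be the set of sorted fillings, or \emph{sorted tableaux}.

Call $u$ and $v$ equivalent if $h_u=h_v$ and the $u$th and $v$th columns of $\sigma$ are equal. The equivalence classes are the \emph{blocks} of $\sigma$. If $\lambda$ has $m_h$ columns of height $h$, we set
\[
\perm_t(\sigma)=\frac{\prod_{h\ge1}[m_h]_t!}{\prod_{B}[\,|B|\,]_t!},
\]
where $B$ runs over the blocks of $\sigma$.
\end{definition}

Thus $\perm_t(\sigma)$ is a product of $t$-multinomial coefficients, one for each height, formed from the multiplicities of the distinct columns of that height.

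\begin{theorem}[{\cite[Theorem 3.4]{CHMMW19}, \cite[Theorem 3.5]{CHMMW22}}]\label{thm:main}
For every partition $\lambda$,
\[
\widetilde H_{\lambda'}(X;q,t)=\sum_{\sigma\in\ST(\lambda)}x^\sigma\, t^{\inv(\sigma)}q^{\maj(\sigma)}\perm_t(\sigma).
\]
\end{theorem}

\begin{example}
There are four sorted tableaux of shape $(2,2)$ with $x^\sigma=x_1^2x_2^2$. We show them together with $t^{\inv}q^{\maj}\perm_t$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\sqtab1122&\sqtab1212&\sqtab2112&\sqtab2211\\[14pt]
1&t(1+t)&q(1+t)&q^2
\end{array}
\]
Hence the coefficient of $x_1^2x_2^2$ in $\widetilde H_{(2,2)}$ is $1+q+t+q^2+qt+t^2$.
\end{example}

To prove Theorem~\ref{thm:main}, we first examine the exchange of two adjacent entries in one row, and then sort the rows from bottom to top.

\subsection{Exchanging two adjacent entries}

The weight of a filling is a product over its rows. If row $r$ is the word $\ba$ and row $r-1$ is the word $\bc$, then row $r$ contributes
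\[
w_r(\ba\mid\bc)=\prod_{u\le\lambda_r}x_{a_u}\,q^{(h_u-r+1)\chi(a_u>c_u)}\prod_{u<v\le\lambda_r}t^{\chi(a_v<_{c_u}a_u)}.
\]
Let $s_i$ act on words by exchanging the letters in positions $i$ and $i+1$.

\begin{lemma}\label{lem:local}
Suppose that $h_i=h_{i+1}\ge r\ge1$.
\begin{enumerate}
\item[(a)] If $c_i=c_{i+1}$ and $a_i<_{c_i}a_{i+1}$, then $w_r(s_i\ba\mid\bc)=t\,w_r(\ba\mid\bc)$.
\item[(b)] For all $\ba$ and $\bc$, the sum $w_r(\ba\mid\bc)+w_r(s_i\ba\mid\bc)$ is unchanged when $\bc$ is replaced by $s_i\bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an expression \emph{neutral} if it is invariant under each of $\ba\mapsto s_i\ba$ and $\bc\mapsto s_i\bc$ separately. In $w_r(\ba\mid\bc)$, the monomial in $X$ is neutral, and so is every factor that involves neither column $i$ nor column $i+1$. For $u<i$, the product of the factors indexed by the pairs $(u,i)$ and $(u,i+1)$ is neutral as well.

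Let $d=\chi(a_i>c_i)+\chi(a_{i+1}>c_{i+1})$. For $i+1<v\le\lambda_r$, identity \eqref{eq:chi} shows that the pairs $(i,v)$ and $(i+1,v)$ together add
\[
\bigl[\chi(a_i>a_v)+\chi(a_{i+1}>a_v)+\chi(a_v>c_i)+\chi(a_v>c_{i+1})\bigr]-d
\]
to the exponent of $t$, and the bracket is neutral. Since $h_i=h_{i+1}$, we obtain
\begin{equation}\label{eq:local}
w_r(\ba\mid\bc)=K\,Q^{d}\,t^{\chi(a_{i+1}<_{c_i}a_i)},\qquad Q=q^{h_i-r+1}t^{-(\lambda_r-i-1)},
\end{equation}
with $K$ neutral. If $c_i=c_{i+1}$, then $\ba$ and $s_i\ba$ have the same $d$, and (a) follows.

Part (b) is immediate from \eqref{eq:local} when $a_i=a_{i+1}$. Otherwise, replacing $\ba$ by $s_i\ba$ if necessary, assume that $a_i<a_{i+1}$, and put
\[
e_j=\chi(a_{i+1}>c_j)-\chi(a_i>c_j)\in\{0,1\}\qquad(j=i,\,i+1).
\]
By \eqref{eq:chi} we have $\chi(a_{i+1}<_{c_i}a_i)=e_i$, so the sum in (b) equals
\[
K\,Q^{\chi(a_i>c_i)+\chi(a_i>c_{i+1})}\,\bigl(Q^{e_{i+1}}t^{e_i}+Q^{e_i}t^{1-e_i}\bigr).
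\]
The only effect of $\bc\mapsto s_i\bc$ on this expression is to exchange $e_i$ and $e_{i+1}$. If they are equal, nothing changes. If they differ, the last factor is $Q+t$ both before and after.
\end{proof}

Let $Z_r(\bc)$ be the total contribution of rows $r+1,\dots,\ell$, summed over all ways to fill them, when row $r$ is $\bc$. That is, $Z_\ell=1$ and
\[
Z_r(\bc)=\sum_{\ba\in[N]^{\lambda_{r+1}}}w_{r+1}(\ba\mid\bc)\,Z_{r+1}(\ba)\qquad(r<\ell).
\]

\begin{lemma}\label{lem:sym}
If $h_i=h_{i+1}\ge r\ge 1$, then $Z_r(s_i\bc)=Z_r(\bc)$.
\end{lemma}

\begin{proof}
We use downward induction on $r$. If $r=h_i$, then all higher rows lie to the left of column $i$, so $Z_r(\bc)$ does not depend on $c_i$ or $c_{i+1}$. If $r<h_i$, then $Z_{r+1}(s_i\ba)=Z_{r+1}(\ba)$ by induction, so
\[
2Z_r(\bc)=\sum_{\ba}\bigl(w_{r+1}(\ba\mid\bc)+w_{r+1}(s_i\ba\mid\bc)\bigr)Z_{r+1}(\ba).
\]
Now apply Lemma~\ref{lem:local}(b).
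\end{proof}

\subsection{Sorting one row at a time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le r\le\ell$, Definition~\ref{def:sorted} applies verbatim to a filling $\tau$ of only the first $r$ rows, with $h_u$ and $m_h$ still referring to the whole of $\lambda$. Let $W(\tau)$ be the sum of $\wt(\sigma)$ over all fillings $\sigma$ of $\lambda$ that extend $\tau$, and set
\[
S_r=\sum_\tau\perm_t(\tau)\,W(\tau),
\]
summed over the sorted fillings $\tau$ of the first $r$ rows. For $r=0$ the only $\tau$ is the basement, which has $\perm_t(\tau)=1$, so $S_0=\widetilde H_{\lambda'}(X;q,t)$ by Theorem~\ref{thm:HHL}. On the other hand, $S_\ell$ is the sum in Theorem~\ref{thm:main}. We show that $S_r=S_{r+1}$ for $0\le r<\ell$.

Write $\tau\ba$ for the result of placing a row $\ba\in[N]^{\lambda_{r+1}}$ on top of $\tau$. If $\tau\ba$ is sorted, then so is $\tau$. It therefore suffices to prove that, for each sorted $\tau$,
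\begin{equation}\label{eq:step}
W(\tau)=\sum_{\ba:\ \tau\ba\text{ sorted}}\frac{\perm_t(\tau\ba)}{\perm_t(\tau)}\,W(\tau\ba).
\end{equation}

Let $\bc$ be row $r$ of $\tau$. As $\tau$ is sorted, its blocks are intervals. Those of height greater than $r$, say $B_1,\dots,B_p$, partition the positions of row $r+1$. On each $B_j$ the word $\bc$ has a constant value $c$, and we compare the letters of row $r+1$ in the positions $B_j$ using the order $<_c$. Columns of equal height in different blocks are already strictly ordered in $\tau$. Hence $\tau\ba$ is sorted if and only if $\ba$ is weakly increasing on every $B_j$.

Every word $\bb\in[N]^{\lambda_{r+1}}$ arises from exactly one such $\ba$ by rearranging letters within the $B_j$. Let $k(\bb)$ be the total number of inversions of $\bb$ within the $B_j$. Then $\bb$ can be reached from $\ba$ in $k(\bb)$ steps, each exchanging a strictly increasing pair of adjacent letters in some $B_j$. Up to a factor that depends only on $\tau$, the sum $W(\tau\bb)$ equals $w_{r+1}(\bb\mid\bc)\,Z_{r+1}(\bb)$. Each step multiplies $w_{r+1}$ by $t$, by Lemma~\ref{lem:local}(a), and leaves $Z_{r+1}$ unchanged, by Lemma~\ref{lem:sym}. Therefore
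\[
W(\tau\bb)=t^{k(\bb)}\,W(\tau\ba).
\]

The blocks of $\tau\ba$ are obtained from those of $\tau$ by splitting each $B_j$ according to the letters of $\ba$. So \eqref{eq:MacMahon} gives, for the sum over all $\bb$ arising from a fixed $\ba$,
\[
\sum_{\bb}t^{k(\bb)}=\prod_{j=1}^p\frac{[\,|B_j|\,]_t!}{\prod_{B\subseteq B_j}[\,|B|\,]_t!}=\frac{\perm_t(\tau\ba)}{\perm_t(\tau)},
\]
where $B$ runs over blocks of $\tau\ba$. Grouping the terms of $W(\tau)=\sum_{\bb}W(\tau\bb)$ according to $\ba$ now yields \eqref{eq:step}, and the theorem follows.
\end{proof}

\end{document}
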